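# Absent subsequences in lexicographic order with constant delay, and longest minimal absent subsequences in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manea, Ringleb, Siemer and Winkler enumerate the minimal, and the shortest, absent subsequences of a word with linear preprocessing and constant delay, in an order dictated by their data structures. They ask whether lexicographic order is possible within the same bounds, and whether a longest minimal absent subsequence can be found in linear time. We answer both questions positively. We also enumerate *all* longest minimal absent subsequences, in lexicographic order, with linear preprocessing and constant delay. Finally, we show that counting or ranking minimal absent subsequences is at least as hard as counting triangles in sparse graphs.

## 1. Introduction

Let w be a word of length n ≥ 1 over [σ] = {1,…,σ} in which every letter occurs. A word is *absent* if it is not a subsequence of w. We study three sets:

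- MAS(w), the absent words all of whose proper subsequences occur in w;
- SAS(w), the shortest absent words, which are the shortest members of MAS(w);
- LMAS(w), the longest members of MAS(w).

All algorithms are deterministic and run on the word RAM with logarithmic word size.

### Previous results

Kosche, Koß, Manea and Siemer [1] introduced MAS(w) and SAS(w) and gave the first enumeration algorithms. Troníček [2] obtained output-linear delay after O(nσ) preprocessing, and computed the length of a longest MAS in O(nσ) time.

The best results I know of are due to Manea, Ringleb, Siemer and Winkler [3].

- They enumerate MAS(w) and SAS(w) after O(n) preprocessing. The delay is output-linear, or constant if the enumeration is *incremental*. In incremental enumeration, words are paths in a DAG with designated default edges. Each output is a constant-size script that returns to a node of the previous path and continues by single edges and default paths. The current word must be available on demand in time linear in its length.
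- They compute one longest MAS in O(n log σ) time, and note that log σ can be improved to log σ / log log σ.

Their concluding section asks for the same enumeration bounds in a natural order, such as lexicographic order, and for a longest MAS in O(n) time. They also leave open whether their linear-preprocessing approach can count MAS(w). Their skeleton representation does so with O(nσ) arithmetic operations.

### New results

**Theorem 1.** Let F be MAS(w), SAS(w) or LMAS(w), and let v₁ < v₂ < ⋯ be its members in lexicographic order. After O(n) preprocessing, and in O(n) space throughout, F can be enumerated in this order either incrementally with worst-case O(1) delay, or explicitly with delay O(|vₜ|) for vₜ.

The script for vₜ is (k, a, |vₜ|). Here k is the length of the longest common prefix of vₜ₋₁ and vₜ (with k = 0 for t = 1), and a = vₜ[k+1]. It means: keep k letters, append a, and take the least completion in F. This is the script format of [3], with the least-labelled outgoing edge as the default edge.

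On demand, we write vₜ in O(|vₜ|) time, or just its new suffix in O(|vₜ|−k) time. For F = MAS(w), we can also write the new suffixes of any t consecutive outputs in run-length encoding in O(n+t) total time.

**Theorem 2.** A longest MAS, in fact the lexicographically least one, can be computed in O(n) time.

**Theorem 3.** Suppose that |MAS(w)|, or the lexicographic rank of a given MAS, can be computed in O(nᶜ) time for some c ≥ 1. Then the triangles of a graph with m edges can be counted in O(mᶜ) time.

The best bound I know for triangle counting is that of Alon, Yuster and Zwick [4]. Its exponent is 2ω/(ω+1) ≥ 4/3, where ω is the matrix multiplication exponent. So Theorem 3 is a conditional obstacle to adding linear-time counting or ranking to Theorem 1.

The main tool for Theorem 1 is a general result about trees, Theorem 5. It traverses a tree in sorted order even though the children of a node can only be generated in an arbitrary order.

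### Standard tools

Besides bucket sort, we use the following.

- A median can be selected in linear time [5].
- After linear preprocessing of an array, the position of a maximum in any range can be found in O(1) time [6].
- Starting from the partition of [n] into singletons, any online sequence of q operations, each a find or a union of two adjacent intervals, takes O(n+q) time [7].

## 2. Chains

Suppose the letter a occurs at positions q₁ < ⋯ < qₜ, and put q₀ = 0 and qₜ₊₁ = n+1. Each pair of consecutive q's is a *gap* g with letter a, left endpoint l(g) and right endpoint r(g).

There are n+σ gaps. Every position in [n] is the left endpoint of exactly one gap and the right endpoint of exactly one gap. For each letter and each 0 ≤ i ≤ n, exactly one gap of that letter satisfies l(g) ≤ i < r(g).

For a sequence of gaps g₁,…,gₛ, put i₋₁ = −1, i₀ = 0 and iₜ = r(gₜ). The sequence is a *chain* if

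$$i_{t-2}<l(g_t)\le i_{t-1}<i_t\qquad(1\le t\le s).\tag{1}$$

The chain *ends at* iₛ, and it is *complete* if iₛ = n+1. It spells the word formed by the letters of its gaps, and this word determines the chain.

**Lemma 4** ([1], restated). The complete chains spell exactly the words of MAS(w).

*Proof.* The characterisation in [1] says that a word v of length s is an MAS if and only if there are positions 0 = i₀ < ⋯ < iₛ = n+1 such that:

- iₜ is the first occurrence of v[t] after iₜ₋₁, or n+1 if there is none;
- for t ≥ 2, the letter v[t] occurs in the interval (iₜ₋₂, iₜ₋₁].

Let gₜ be the gap of v[t] with l(gₜ) ≤ iₜ₋₁ < r(gₜ). The two conditions say that r(gₜ) = iₜ and l(gₜ) > iₜ₋₂. ∎

A nonempty incomplete chain can always be extended by the gap with left endpoint iₛ, which repeats its last letter. Hence every chain is a prefix of a complete chain.

## 3. Sorted traversal from unsorted children

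Consider a finite rooted tree T with at least one edge, and an integer P, with the following properties.

- **(T1)** Each node has a descriptor of O(1) words. For a non-root node it includes a *key* in [P]. Siblings have distinct keys.
- **(T2)** From a descriptor we can start a *generator* in O(1) time. Each call to it takes O(1) worst-case time and either returns a new child or reports that none remain. The order of the children is arbitrary. Generators can be interleaved, and one that has been called t times occupies O(1+t) words.
- **(T3)** No node, except possibly the root, has exactly one child.
- **(T4)** Along any root-to-leaf path, the numbers of children sum to at most P.

"Preorder" always means preorder with siblings sorted by key. The *turn* of a leaf is the highest node on its root path that is not on the root path of the preceding leaf. For the first leaf, it is the first child of the root.

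**Theorem 5.** Under (T1)–(T4), the leaves of T can be listed in preorder with O(P) preprocessing, O(1) worst-case delay and O(P) space. Each leaf comes with a pointer to its turn and with parent pointers up to the root.

We cannot afford to sort each list of children separately. Instead, we find O(P) nodes that include all those needed for the next P leaves, and bucket sort them together. The search splits siblings at medians, as in incremental sorting [8]. Before every split, it explores one more step of each sibling's subtree. These steps pay for the splitting, and small subtrees drop out before their order has been determined.

*Proof.* We work in phases. Each phase finds the next P leaves, or all remaining leaves if there are fewer.

A phase starts with the root path of the last leaf found and with the list Q, in preorder, of the later siblings of the nodes on that path. For the first phase, the path is just the root and Q is the bucket-sorted list of its children. The subtrees rooted in Q contain exactly the remaining leaves, and |Q| ≤ P by (T4). We stop when Q is empty.

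Attach the nodes of Q to a virtual root, using their ranks in Q as temporary keys. They also keep their true parent pointers. Call the resulting tree T′. It satisfies (T3), and it satisfies (T4) with 2P in place of P.

**Tasks.** A *task* is a suspended depth-first search, in generator order, of the subtree of a node x. We call x the root of the task. The task has a cursor y, initially x.

A *step* calls the generator of y once. If a child is returned, we record it with its parent pointer and move the cursor to it. Otherwise we declare y *closed* and move the cursor to its parent; if y = x, the task ends instead. All children of a closed node have been recorded.

To *open* an unfinished task with root x and cursor y, we replace it by tasks rooted at children of x, as follows.

- If y ≠ x, the most recently generated child of x gets a task with cursor y, which continues the suspended search.
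- We run the generator of x to exhaustion, give each new child a fresh task, and close x.

The subtrees of all other children of x are already entirely closed. Opening takes O(1+j) time if it creates j tasks. Within a phase, no node is generated or closed twice.

**The search.** For a nonempty set X of unfinished tasks whose roots are siblings, define:

```
Explore(X):
  perform one step of every task in X
  X' := the tasks of X that have not ended
  if |X'| = 1:
      open that task, obtaining a set Y of tasks
      if Y is nonempty: Explore(Y)
  if |X'| >= 2:
      split X' at the median root key into halves X_low, X_high
      Explore(X_low); Explore(X_high)
```

Run Explore on fresh tasks for the nodes of Q. Abort if it is about to perform step number 10P+1.

This takes O(P) time. Indeed, the steps of a call pay for its median selection. An opening is paid for by the steps of the current and the next call, except for at most one opening just before the abort, which costs O(P).

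Let λ be the P-th leaf of T′, or its last leaf if there are fewer. Let π be the root path of λ in T′. Call a node outside π *left* or *right* according as it precedes or follows λ in preorder. Descendants of left nodes are left, and descendants of right nodes are right. We regard the virtual root as closed.

**Claim.** When the search stops, every left node and every node of π is closed.

To prove this, consider the run without the abort. Say that a call is *left* if all its task roots are left, *right* if they are all right, and *mixed* otherwise.

At the start of any call Explore(X), every node that is not closed lies in the subtree of the root of an unfinished task. Every unfinished task outside X is waiting in the set X_high of an enclosing call, so its root follows the roots of X in preorder. Therefore, when the first right call starts, only right nodes remain unclosed. If there is no right call, all nodes are closed at termination. It thus suffices to show that left and mixed calls perform at most 10P steps in total. Here each call is charged only the steps in its own first line.

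*Left calls.* The left nodes form subtrees with fewer than P leaves in total and no unary nodes. So there are fewer than 2P left nodes. Each step of a left call generates or closes one of them. Left calls therefore perform at most 4P steps.

*Mixed calls.* The task roots of a mixed call are children of some node v of π. Let κ be the key of the child of v on π. Then κ lies between the smallest and the largest root key of the call, inclusive.

All calls on children of v arise by repeated splitting from a single call, which has at most deg(v) tasks, where deg(v) is the number of children of v. The two halves of a split have disjoint key ranges. Hence the calls whose key range contains κ form one nested sequence. Their sizes shrink by a factor of at least 3/2 each time, since ⌈j/2⌉ ≤ 2j/3 for j ≥ 2. They perform at most 3·deg(v) steps. Summing over π gives at most 6P steps, which proves the claim.

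**Finishing a phase.** Bucket sort all recorded nodes by key, and append each, in that order, to its parent's list in T′. This sorts all recorded child lists in O(P) time.

By the claim, we can now traverse T′ in preorder up to λ. We list the leaves met. The turn of each is the first node entered after the preceding leaf; for the first leaf of the phase, it is the first node of Q. The unvisited children of the nodes of π, deepest first and then by key, form the next list Q. Copy this list and the true root path of λ for the next phase. The whole phase takes O(P) time and space.

**Constant delay.** We use standard output buffering. Run the first phase as preprocessing. Every phase but the last yields exactly P leaves. After releasing each leaf, execute a sufficiently large constant number of instructions of the next phase. That phase is then finished by the time it is needed. Two memory areas of size O(P), used alternately, suffice. ∎

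## 4. Longest chains in linear time

For h ∈ [n], let p(h) be the previous occurrence of w[h], or 0 if there is none. Let D(h) be the maximum length of a chain ending at h. Let b(h) be the smallest penultimate position iₛ₋₁ among the chains of that length ending at h.

The arrays D and b are those computed in [3] with a search tree. We compute them by a different sweep.

**Proposition 6.** All values D(h) can be computed in O(n) time.

### 4.1 The recurrence

A chain of length s ≥ 1 *covers* x if iₛ₋₁ < x ≤ iₛ. For 1 ≤ x ≤ h ≤ n, define:

- the *value* Aₕ(x), the maximum length of a chain that covers x and ends at or before h;
- the *owner* oₕ(x), the smallest end position of such a chain of maximum length.

Such chains exist: repeat the letter w[x] until position x is reached. Put Aₕ(0) = oₕ(0) = 0 for h ≥ 0, and put Aₕ₋₁(h) = 0.

**Lemma 7.** Fix h ∈ [n], and write d = D(h) and b = b(h).

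1. d = Aₕ₋₁(p(h)) + 1 and b = oₕ₋₁(p(h)).
2. Aₕ₋₁(x) ≥ d−1 for p(h) ≤ x ≤ b.
3. In passing from h−1 to h, the positions x ∈ (b,h] of value less than d receive value d and owner h. Nothing else changes.
4. Aₕ(x+1) ≤ Aₕ(x)+1 for 0 ≤ x < h.

*Proof.* If p(h) = 0, the only chain ending at h has length 1, and parts 1 and 2 are immediate. Otherwise, by (1), the chains ending at h are exactly the one-gap extensions of the chains that cover p(h) and end before h. This gives part 1. It also gives a chain of length d−1 that ends at b and covers p(h). This chain covers all of [p(h),b], which gives part 2.

For part 3, the only new chains are those ending at h. They have length at most d, and one of length d covers all of (b,h]. Now suppose that a new chain covers some x ≤ b. Its penultimate position j satisfies p(h) ≤ j < x ≤ b. By the minimality of b, its length is at most d−1. By part 2, it does not increase the value at x. Ties never change an owner, because h is the largest end position.

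For part 4, a chain covering 1 has length 1, which settles x = 0. For x ≥ 1, a chain covering x+1 either covers x or has penultimate position x. In the second case, deleting its last gap leaves a chain covering x. ∎

So each round reads one entry and then raises a suffix of the array to at least d. Part 4 lets us do this in amortised constant time.

### 4.2 Proof of Proposition 6

We partition the processed positions into *blocks*, which are intervals on which value and owner are constant. Blocks are kept in the interval union–find structure. Each stores its left end, value and owner, so one find reads the value A(x) and the owner of a position x.

A position y is a *rise of level k* if A(y−1) = k−1 and A(y) = k. For each k, a stack S[k] holds the rises of level k, with the largest on top. A comparison with the top of an empty stack counts as "not equal".

In round h, obtain d and b from part 1 of Lemma 7. Add the block {h} with value 0, and run:

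```
x := h
while x > b:
    if A(x) < d:                                  // overwrite
        if top(S[A(x)+1]) = x+1: pop it
        let [x',x] be the block of x
        give this block value d and owner h
        if x < h and x+1 has owner h: unite their blocks
        x := x' - 1
    else:                                         // jump
        x := top(S[d]) - 1
if A(b) = d-1 and top(S[d]) is not b+1: push b+1 onto S[d]
```

**No block has to be split.** Suppose b and b+1 lie in one block before the round. Their common owner is at least b+1. Some chain of length d−1 ends at b and so covers b. If A(b) were at most d−1, the owner of b would therefore be b. Hence the block has value at least d and needs no change. It follows that every block of value less than d that meets (b,h] is contained in (b,h].

**Loop invariant.** At each test of the loop condition:

- x is 0 or the right end of a block;
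- positions greater than x have their correct new values and owners, and the other positions are untouched;
- the stacks hold all old rises, except those of level at most d at positions at least x+2.

This holds initially.

Consider an overwrite. The block [x′,x] lies in (b,h], so it is updated as part 3 of Lemma 7 requires. There is no old rise in [x′+1,x]. If x+1 is an old rise, its level is the old A(x)+1, which is at most d. By the invariant it is on top of its stack, so it is popped. The invariant is preserved.

Consider a jump. Let y be the smallest position such that the old values are at least d throughout [y,x]. Since A(0) = 0, part 4 of Lemma 7 shows that y is a rise of level d. No position of [y+1,x+1] is an old rise of level at most d. Hence y is on top of S[d]. The positions of [y,x] need no change, and y−1 is 0 or the right end of a block. The invariant is preserved again.

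**The stacks after the round.** The loop pops only positions at least b+2. By the invariant, it therefore removes exactly the rises of level at most d at those positions. We check that the final stacks are correct.

- At a position y ≥ b+2, both A(y−1) and A(y) are replaced by their maximum with d. So y is a new rise exactly when it was a rise of level greater than d.
- Positions y ≤ b are unaffected.
- For y = b+1, recall that A(b) ≥ d−1. If A(b) ≥ d, the status of y does not change. If A(b) = d−1, then y is now a rise of level d, and the last line of the code records it unless it is already recorded.

**Running time.** Over all rounds there are at most n pushes, hence at most n pops, and there are fewer than n unions. A jump either ends its loop or is followed by an overwrite that pops. An overwrite is either first in its loop, or follows a jump, or follows another overwrite and performs a union. So there are O(n) iterations in total. Each uses O(1) union–find operations, and the total time is O(n). ∎

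### 4.3 Each gap has at most two possible indices

Deleting the last gap of a complete chain leaves a chain ending in [n]. Conversely, every such chain extends to a longer complete chain. So the length of a longest MAS is

$$L^*=1+\max_{h\in[n]}D(h).$$

**Lemma 8.** In every complete chain of length L\*, we have D(iₛ) ∈ {s, s+1} for 1 ≤ s < L\*.

*Proof.* Put h = iₛ and x = l(gₛ₊₁). Clearly D(h) ≥ s. By (1), p(h) ≤ iₛ₋₁ < x ≤ h.

Any chain that covers x and ends at some j ≤ h can replace g₁,…,gₛ. Indeed, condition (1) holds for gₛ₊₁ because the chain covers x and j < iₛ₊₁. It holds for gₛ₊₂, if that gap exists, because j ≤ h < l(gₛ₊₂). Later conditions are unchanged. The maximality of L\* therefore gives Aₕ(x) ≤ s.

Parts 2 and 3 of Lemma 7 give Aₕ(x) ≥ D(h)−1. Hence D(h) ≤ s+1. ∎

## 5. Proofs of Theorems 1 and 2

We apply Theorem 5 to the compacted trie of F. The nodes of the uncompacted trie are chains. No MAS is a proper prefix of another, so the leaves in preorder are the words of F in lexicographic order.

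### 5.1 A common description of the three tries

For each family we define O(n) *items*. An item is a copy of a gap, with the same letter and endpoints. Each item e has a threshold τ(e) ≤ r(e) and a pointer to an array B(e) of items sorted by left endpoint. The distinct arrays have total size O(n).

Each gap of a trie node is represented by an item, and the *state* of the node is the pair (e′,e) of its last two items. Two dummy items with right endpoints −1 and 0 precede every chain and form the state of the root. We arrange that the children of a node with state (e′,e) correspond exactly to the items

$$h\in B(e)\quad\text{with}\quad r(e')<l(h)\le r(e)<\tau(h).\tag{2}$$

The first two inequalities select a range of B(e). We also arrange that this range can be found in O(1) time.

**The family MAS(w).** The items are the gaps, τ = r, and every B(e) is the array of all gaps. Then (2) is just (1), and every chain is a trie node. For x ≥ 0, exactly σ + min(x,n) gaps have left endpoint at most x, and for x = −1 none do. This gives the range.

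**The families SAS(w) and LMAS(w).** We first construct, in O(n) time, sets of gaps V₁,…,V_L of total size O(n). They are chosen so that F is spelled exactly by the complete chains g₁,…,g_L with gₛ ∈ Vₛ for all s. In both cases, V_L consists of the gaps with right endpoint n+1.

- For SAS(w), cut w greedily from the left into shortest factors containing all σ letters. These are its *arches*; let there be ι of them. By [1], every SAS has length ι+1, and its position iₛ lies in the s-th arch for s ≤ ι. Take L = ι+1. For s < L, let Vₛ consist of the gaps ending in the s-th arch.
- For LMAS(w), take L = L\*. For s < L, let Vₛ = {g : r(g) ≤ n and D(r(g)) ∈ {s,s+1}}. Proposition 6 computes these sets, and Lemma 8 shows that no longest MAS is lost.

Conversely, in both cases every complete chain of length L spells a member of F. Each gap lies in at most two of the sets.

Make a separate item for each membership of a gap in a layer Vₛ. Place the dummies in layers −1 and 0. For e in layer s ≥ 0, put B(e) = Vₛ₊₁, where layers beyond L are empty. Put τ = n+1 on V_L. For e ∈ Vₛ with 1 ≤ s < L, define

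$$\tau(e)=\max\{\,l(h):h\in V_{s+1},\ l(h)\le r(e)<\tau(h)\,\},\qquad\max\emptyset=-1.\tag{3}$$

Clearly τ(e) ≤ r(e).

We claim that a chain g₁,…,gₛ through the first s ≥ 1 layers extends to a complete chain through all layers if and only if iₛ₋₁ < τ(gₛ). For s = L, both statements hold. For s < L, downward induction shows that an extension exists exactly when some h ∈ Vₛ₊₁ satisfies iₛ₋₁ < l(h) ≤ iₛ < τ(h). The remaining requirement iₛ < r(h) follows from τ(h) ≤ r(h). By (3), such an h exists exactly when iₛ₋₁ < τ(gₛ). This proves the claim, and with it (2).

To compute (3), first sort all layers by l and, separately, by r, using two global bucket sorts. Process the layers from last to first. For layer s, start with an empty stack and take the items e ∈ Vₛ by increasing r(e):

1. Push all not yet pushed h ∈ Vₛ₊₁ with l(h) ≤ r(e), by increasing l(h).
2. Pop while the top item h has τ(h) ≤ r(e).
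3. The top item, if there is one, attains the maximum in (3).

A popped item cannot qualify for a later e, so this is correct. It takes O(n) time in total.

Finally, merge sorted lists to store, for each item e of layer s, the numbers of items in Vₛ₊₁ and in Vₛ₊₂ with left endpoint at most r(e). These numbers give the range in (2) in O(1) time.

### 5.2 Generating children

We use range-maximum reporting, as in [9] and [3]. Preprocess the thresholds in each array for range maxima.

A generator for (2) keeps a linked stack of disjoint ranges, each with maximum threshold greater than r(e). It starts with the range selected by (2), provided that range passes this test. A call pops a range and reports an item of maximum threshold in it. It then pushes each of the two remaining subranges that is nonempty and passes the test.

Every qualifying item is reported exactly once, in O(1) worst-case time per call. In particular, we can test in O(1) time whether a state has exactly one child.

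### 5.3 Contracting unary paths

For a non-dummy item e, let c(e) be an item h ∈ B(e) with largest l(h) subject to l(h) ≤ r(e) < τ(h), if there is one. For MAS(w), this is the gap with left endpoint r(e). For the other two families, it was found when evaluating (3).

By (2), if a state (e′,e) has any child, then c(e) is one of its children. So the child of a unary state depends only on e.

Process the items e for which c(e) exists by decreasing r(e). Note that r(c(e)) > r(e). Define J(e) as follows, with the children of a state given by (2).

- If (e,c(e)) does not have exactly one child, J(e) is this state together with the distance 1.
- Otherwise, J(e) is J(c(e)) with its distance increased by 1.

This takes O(n) time. For a non-root unary trie node with last item e, J(e) gives the state of its nearest non-unary descendant and the distance to it.

Let T be the trie with all non-root unary nodes contracted. The descriptor of a node consists of its state, its depth in the original trie, and the first item on its incoming edge. Its key is the letter of that item.

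To generate a child in T, generate a child in the trie and apply J if that child is unary. Thus (T1)–(T3) hold with P = 2n.

For (T4), the root has at most σ children. A node g₁,…,gₛ with s ≥ 1 and iₛ ≤ n has at most iₛ − iₛ₋₁ children, since they have distinct left endpoints in (iₛ₋₁,iₛ]. Along a path these bounds sum to at most σ+n ≤ 2n.

### 5.4 Producing the outputs

Apply Theorem 5. For each leaf, k is the trie depth of the parent of its turn, a is the key of its turn, and |vₜ| is the trie depth of the leaf. This gives the script in O(1) time. The state to which the script returns is also available, in the descriptor of the turn's parent.

An edge of T with first item e spells the letters of e, c(e), c(c(e)), and so on. Its length is the difference of two stored depths. Following parent pointers therefore lets us write the whole word, or the part below the turn's parent, in time linear in its length. Writing the whole word after each script gives output-linear delay. This proves Theorem 1.

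The first output for LMAS(w) proves Theorem 2. ∎

It remains to justify the run-length statement made after Theorem 1. For MAS(w), the items e and c(e) have the same letter. So every edge of T spells a power of one letter and can be written in O(1) time. Over t consecutive outputs, each newly entered node either lies on the root path of the last output or has all its leaves among these t outputs. There are O(n) nodes of the first kind and, by (T3), fewer than 2t of the second.

## 6. Counting and ranking: proof of Theorem 3

We express the number of triangles as a signed sum of 32 values |MAS(w)|. Using signed sums to turn order constraints into equalities is in the spirit of the reductions for permutation patterns in [10]. In this section, e, f and g denote letters.

**Construction.** Take a graph on [N] with m edges and no isolated vertices. For each edge uv with u < v, create three letters e(u,v), f(u,v) and g(u,v). For each vertex u, create two letters α(u) and γ(u). So there are five *types* of letters.

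Each word has the form XYZ. Each of the regions X, Y, Z is a concatenation of groups numbered 1,…,N. The letters occur as follows.

| Letter | Group in X | Group in Y | Group in Z |
|---|---|---|---|
| e(u,v) | u | v | none |
| f(u,v) | u | none | v |
| g(u,v) | none | u | v |
| α(u) | u | none | none |
| γ(u) | none | none | u |

Within a group, let E, F and G be the lists of its letters of types e, f and g, each in a fixed order. For each region, choose one of the following signed patterns and use it in all groups of that region.

| Region | Signed patterns |
|---|---|
| X | +EαF, −EFα, −αFE, +FαE |
| Y | +EG, −GE |
| Z | +FγG, −FGγ, −γGF, +GγF |

The 32 choices give words of length 6m+2N ≤ 10m, which can be built in O(m) time. The sign of a choice is the product of its three signs.

**Claim.** The signed sum of |MAS(w)| over the 32 choices equals the number of triangles.

*Proof.* Consider the contribution of a fixed word v. Whether v ∈ MAS(w) is unaffected by deleting from w letters that do not occur in v.

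After deleting any one of the types e, f, α, the four patterns for X form two pairs of equal patterns with opposite signs. The same holds for Z after deleting type g or type γ. So v contributes zero unless it contains all five types.

Suppose v contains all five types and is an MAS of one of the words. Consider its chain, and write lₜ for the left endpoint of its t-th gap. By (1), both endpoints increase strictly along the chain, and iₜ < lₜ₊₂. In particular, no three of its gaps share a point.

Letters of types α and γ occur only once in w, so their gaps can only be first or last in the chain. As |v| ≥ 5, the first gap ends before the last one begins. Hence v starts with an α-letter and ends with a γ-letter.

Every other gap of the chain joins the two occurrences of a letter. Those of types e and f all cross the boundary between X and Y. Those of types f and g all cross the boundary between Y and Z. Since no three gaps share a point, there is exactly one of each type. Monotonicity of the endpoints then forces the form v = α e f g γ.

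For a word of this form, (1) reduces to

$$l_2\le i_1<l_3\le i_2<l_4\le i_3<l_5\le i_4.$$

Equivalently:

- e, α, f occur in this order in X;
- e precedes g in Y;
- f, γ, g occur in this order in Z.

Fix the letters e, f and g. The signed sum over all patterns and all choices of α and γ is a product of three factors, one for each region.

In X, let δ be the group number of f minus that of e, and write x₊ = max(x,0). Counting the α-letters after e and before f in the four patterns gives

$$(\delta+1)_+-\delta_+-\delta_++(\delta-1)_+ .$$

This is 1 if δ = 0 and 0 otherwise. In the same way, the factor for Z is 1 if f and g share a group there, and 0 otherwise.

In Y, let e lie in group u and g in group u′. The factor is [u ≤ u′] − [u < u′] = [u = u′].

So the product is 1 exactly for the triples e(x,y), f(x,z), g(y,z), and 0 for all others. These triples correspond bijectively to the triangles x < y < z. ∎

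The claim proves Theorem 3 for counting. The difficulty does not come from large numbers. In these words, every inner gap of a chain crosses one of two boundaries, so every MAS has at most six letters and the counts fit in O(1) machine words.

For ranking, let z be the largest letter of w, and suppose it occurs q times. Then z^(q+1) is an MAS. Every lexicographically larger word over the alphabet has it as a proper prefix, so it is the last MAS. Its rank is therefore |MAS(w)|, and one rank computation suffices to count. This completes the proof of Theorem 3. ∎

## References

1. M. Kosche, T. Koß, F. Manea, S. Siemer. Absent subsequences in words. *Fundamenta Informaticae* 189(3–4):199–240, 2022. arXiv:2108.13968.
2. Z. Troníček. On problems related to absent subsequences. COCOA 2023. (Bounds quoted as reported in [3].)
3. F. Manea, T. Ringleb, S. Siemer, M. Winkler. Efficiently finding all minimal and shortest absent subsequences in a string. arXiv:2504.21471, 2025.
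4. N. Alon, R. Yuster, U. Zwick. Finding and counting given length cycles. *Algorithmica* 17:209–223, 1997.
5. M. Blum, R. W. Floyd, V. Pratt, R. L. Rivest, R. E. Tarjan. Time bounds for selection. *J. Comput. Syst. Sci.* 7:448–461, 1973.
6. M. A. Bender, M. Farach-Colton. The LCA problem revisited. LATIN 2000.
7. H. N. Gabow, R. E. Tarjan. A linear-time algorithm for a special case of disjoint set union. *J. Comput. Syst. Sci.* 30:209–221, 1985.
8. R. Paredes, G. Navarro. Optimal incremental sorting. ALENEX 2006.
9. S. Muthukrishnan. Efficient algorithms for document retrieval problems. SODA 2002.
10. B. Dudek, P. Gawrychowski. Counting 4-patterns in permutations is equivalent to counting 4-cycles in graphs. ISAAC 2020.
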